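# Rigorous bounds on the walk dimension of the classic Sierpinski carpet and sponge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The walk dimension of the classic Sierpinski carpet is proved to satisfy $2.0961<d_w<2.0980$, and that of the sponge $2.0070<d_w<2.0341$. Both upper bounds are stronger than the inequality $d_w<2+(d-\mathcal H)$, which Van Siclen proposed on heuristic grounds. His inequality is shown to fail in general: for planar carpets with one central hole, $(d_w-2)/(2-\mathcal H)$ tends to $\Gamma(1/4)^4/(8\pi^2)-1=1.188\ldots$ as the scaling factor grows. The proofs use self-similar trial fields and can be checked by hand.

## I. Introduction

Divide the cube $[-\frac12,\frac12]^d$ into $b^d$ equal cells, with $b\ge3$ odd, and remove the central one. Repeat this in every remaining cell, and let $\mathrm S_i$ be the set left after $i$ iterations. The choice $b=3$ gives the classic carpet ($d=2$) and sponge ($d=3$). Each iteration keeps the fraction $\phi=1-b^{-d}$ of the material, and the limit set has Hausdorff dimension $\mathcal H=d+\log_b\phi$.

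The effective conductivity of $\mathrm S_i$ is

$$\sigma^{(i)}=\inf\int_{\mathrm S_i}|\nabla u|^2 ,\tag{1}$$

taken over continuous $u\in H^1$ with $u=\pm\frac12$ on the faces $x_1=\pm\frac12$. There is a number $\rho$ such that $\rho^{i}\sigma^{(i)}$ stays between two positive constants [1, 2], and this product in fact converges [3, Theorem 1.4]. The walk dimension $d_w$ and the conductivity exponent $t/\nu$ are given by

$$d_w=2+\log_b(\phi\rho),\qquad t/\nu=\log_b\rho .\tag{2}$$

The same $d_w$ governs random walks on the lattice versions of these fractals [4]. Its exact value is unknown.

Van Siclen [5] estimated $d_w$ by simulation. He also argued heuristically that

$$d_w<2+(d-\mathcal H),\qquad\text{equivalently}\qquad\rho<\phi^{-2},\tag{3}$$

for the carpet, the sponge and similar recursive fractals. This paper proves the following.

**Theorem 1.** *For the classic carpet, $1.2503<\rho\le1.2528$.*

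**Theorem 2.** *For the classic sponge, $45/43\le\rho\le1.0781$.*

**Theorem 3.** *For $d=2$ and odd $b\to\infty$,*

$$\frac{d_w-2}{2-\mathcal H}\longrightarrow\alpha=\frac{\Gamma(1/4)^4}{8\pi^2}-1=1.188\ldots\tag{4}$$

Thus Eq. (3) holds for both classic fractals and fails in the plane for all sufficiently large $b$. Table I compares the bounds.

TABLE I. Bounds on $d_w$ for $b=3$.

| | Shorting and cutting | Eq. (3) | This paper |
|---|---|---|---|
| Carpet | $2.033<d_w<2.262$ | $d_w<2.10721$ | $2.0961<d_w<2.0980$ |
| Sponge | $2.002<d_w<2.073$ | $d_w<2.03435$ | $2.0070<d_w<2.0341$ |

Section II describes the method, and Secs. III–V prove the three theorems. Earlier work is discussed in Sec. VI, and Sec. VII gives some consequences. The arithmetic for Theorem 1 is in the Appendix.

## II. Subdivision method

A *scheme* has three ingredients.

1. **States.** Each cell has a finite-dimensional space of states. A state defines either a Lipschitz potential $u$ or a divergence-free current $J$ on the cell. Its *data* on a face determine the trace of $u$, or the normal component of $J$, there.
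2. **A rule.** A linear rule assigns states to the $b^d-1$ children of a cell. Two children receive the same data on a common face. The data on a face of the parent alone determine the data on its subfaces, in the same way from either side.
3. **A quadratic form.** The form $Q$ on states satisfies $\int|\nabla u|^2\le CQ$, or $\int|J|^2\le CQ$, with one constant $C$ for all cells.

The scheme has *factor* $\Lambda$ if every state satisfies

$$\sum_{\text{children}}Q\le\Lambda\,Q(\text{parent}).\tag{5}$$

**Lemma.** *Consider a scheme with factor $\Lambda$.*

*(a) Suppose the states are potentials, one of them equals $\pm\frac12$ on the faces $x_1=\pm\frac12$, and the rule preserves constant face data. Then $\rho\ge1/\Lambda$.*

*(b) If in addition $d=2$ and the rule always makes the potential constant on the boundary of the hole, then $\rho\le\Lambda$.*

*(c) Suppose the states are currents and include the uniform unit current. Suppose the rule preserves the total flux through each face and gives zero data on the faces of the hole. Then $\rho\le\Lambda$.*

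*Proof.* Apply the rule $i$ times to the distinguished state. By induction, cells of $\mathrm S_i$ with a common face have the same data on it. The pieces therefore join into one field, whose energy is at most $C'\Lambda^i$.

In case (a) this field is admissible in Eq. (1), so $\sigma^{(i)}\le C'\Lambda^i$.

In case (c) it is a divergence-free current that carries unit flux between two opposite faces and none through the rest of the boundary. Every admissible $u$ then satisfies $|\int J\cdot\nabla u|=1$, and the Cauchy–Schwarz inequality gives $1/\sigma^{(i)}\le C'\Lambda^i$.

In case (b), call the potential $\psi$ and extend it by constants over the holes. Then $J=(-\partial_2\psi,\partial_1\psi)$ is a current of the kind just described, with the axes exchanged.

Taking $i$th roots completes the proof. ∎

The fields are never smoothed out or restarted, so the single inequality (5) controls all iterations at once.

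## III. The carpet

### States

Label the sides of a square cell $N,S,E,W$, and orient each in the direction of increasing coordinate. The data on a side are its end values $u_0,u_1$ and two amplitudes $e,o$. With $\Delta=(u_1-u_0)/3$, the values at the two trisection points are

$$u_0+\Delta+e-o,\qquad u_1-\Delta+e+o .\tag{6}$$

A state thus amounts to twelve boundary values. Give the four inner nodes of the $3\times3$ grid the mean of the corner values, and interpolate bilinearly to obtain a potential.

Up to an additive constant, a state has the eleven coordinates

$$\begin{aligned}
\mathbf x&=\big(\tfrac12(u_{NE}+u_{SE}-u_{NW}-u_{SW}),\ e_E-e_W,\ o_N+o_S\big),\\
\mathbf y&=\big(\tfrac12(u_{NE}+u_{NW}-u_{SE}-u_{SW}),\ e_N-e_S,\ o_E+o_W\big),\\
\mathbf z&=\big(u_{NE}+u_{SW}-u_{NW}-u_{SE},\ o_N-o_S+o_E-o_W\big),\\
s_\pm&=e_E+e_W\pm(e_N+e_S),\qquad a=o_N-o_S-o_E+o_W .
\end{aligned}\tag{7}$$

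Set

$$Q=\mathbf x^{\mathsf T}A\mathbf x+\mathbf y^{\mathsf T}A\mathbf y+\mathbf z^{\mathsf T}B\mathbf z+\mu_+s_+^2+\mu_-s_-^2+\mu_0a^2 .\tag{8}$$

This form is invariant under the symmetries of the square.

Two schemes are used. Scheme P, for Lemma (a), has $\Lambda=0.7998$, $(\mu_+,\mu_-,\mu_0)=(0.15,\,1.193,\,3.28)$, and

$$A=\begin{pmatrix}1&0.807&-0.2\\0.807&1.452&-1.297\\-0.2&-1.297&4.3\end{pmatrix},\qquad B=\begin{pmatrix}0.196&0.266\\0.266&1.06\end{pmatrix}.$$

Scheme D, for Lemma (b), has $\Lambda=1.2528$, $(\mu_+,\mu_-,\mu_0)=(0.053,\,0.826,\,2.18)$, and

$$A=\begin{pmatrix}1&0.797&0.112\\0.797&1.139&-0.854\\0.112&-0.854&2.78\end{pmatrix},\qquad B=\begin{pmatrix}0.139&0.236\\0.236&0.61\end{pmatrix}.$$

All four matrices have positive leading minors. Since planar energy is scale invariant, $\int|\nabla u|^2\le CQ$ on every cell.

### Rule on the sides

The three subsides of a side take their end values from Eq. (6). In order, their amplitudes are

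$$\begin{aligned}
e_1&=\theta_1e-\omega_1\Delta-\omega_2o,&\quad e_2&=\theta_2e,&\quad e_3&=\theta_1e+\omega_1\Delta+\omega_2o,\\
o_1&=-\theta_3e+\omega_3\Delta+\omega_4o,& o_2&=\omega_5\Delta+\omega_6o,& o_3&=\theta_3e+\omega_3\Delta+\omega_4o,
\end{aligned}\tag{9}$$

with the coefficients in Table II. This rule commutes with reversal of the side and preserves constant data.

TABLE II. Coefficients in Eq. (9).

| | $\theta_1$ | $\theta_2$ | $\theta_3$ | $\omega_1$ | $\omega_2$ | $\omega_3$ | $\omega_4$ | $\omega_5$ | $\omega_6$ |
|---|---|---|---|---|---|---|---|---|---|
| P | .20 | .05 | .02 | −.047 | .68 | .004 | .16 | .018 | .06 |
| D | .25 | .05 | .08 | .029 | .85 | −.011 | .25 | −.022 | −.08 |

### Rule in the interior

Place the parent at $[-\frac32,\frac32]^2$. Table III defines eight basic states, with unlisted data equal to zero. States $1',2',3'$ are states 1, 2, 3 with the axes exchanged. These eleven states and the constant state form a basis.

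TABLE III. Basic states and their parities under $x_1\to-x_1$, $x_2\to-x_2$ and $x_1\leftrightarrow x_2$.

| State | Data | Nonzero coordinates | Parities |
|---|---|---|---|
| 1 | corner values $x_1$ | $\mathbf x=(3,0,0)$ | $-,+$ |
| 2 | $e_E=-e_W=1$ | $\mathbf x=(0,2,0)$ | $-,+$ |
| 3 | $o_N=o_S=1$ | $\mathbf x=(0,0,2)$ | $-,+$ |
| 4 | corner values $\frac23x_1x_2$ | $\mathbf z=(6,0)$ | $-,-,+$ |
| 5 | $o_N=o_E=-o_S=-o_W=1$ | $\mathbf z=(0,4)$ | $-,-,+$ |
| 6 | $e_E=e_W=e_N=e_S=1$ | $s_+=4$ | $+,+,+$ |
| 7 | $e_E=e_W=-e_N=-e_S=1$ | $s_-=4$ | $+,+,-$ |
| 8 | $o_N=o_W=-o_S=-o_E=1$ | $a=4$ | $-,-,-$ |

Let $\mathsf C$, $\mathsf R$ and $\mathsf T$ be the children centered at $(1,1)$, $(1,0)$ and $(0,1)$. For each basic state, Table IV lists:

- the value $h$ at the corner $(\frac12,\frac12)$ of the hole;
- the amplitudes on the south and west sides of $\mathsf C$;
- the amplitudes $v$ and $w$ on the east and north sides of the hole.

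Parity allows only one amplitude on a side of the hole. It is $e$ if the state is even along that side, and $o$ if the state is odd.

The other quadrants are filled in by reflection, according to the parities of the state. States $1',2',3'$ are refined by exchanging the axes, and constants refine to constants. The resulting linear rule commutes with the symmetries of the square.

TABLE IV. Interior rule. In scheme D, $v=w=0$.

| State | P: $h$ | $e_S,\ o_S$ | $e_W,\ o_W$ | $v$ | $w$ | D: $h$ | $e_S,\ o_S$ | $e_W,\ o_W$ |
|---|---|---|---|---|---|---|---|---|
| 1 | .72 | .014, .010 | −.053, .008 | .226 | −.006 | 0 | .102, −.057 | .174, −.049 |
| 2 | .36 | −.03, .01 | −.01, 0 | .16 | −.02 | 0 | −.04, −.035 | .11, −.02 |
| 3 | .24 | .04, −.01 | −.15, 0 | −.03 | .03 | 0 | .15, −.01 | −.17, −.06 |
| 4 | .23 | −.02, .008 | −.02, .008 | .023 | .023 | 0 | .07, −.026 | .07, −.026 |
| 5 | .37 | −.12, 0 | −.12, 0 | .04 | .04 | 0 | −.04, −.07 | −.04, −.07 |
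| 6 | .94 | −.03, 0 | −.03, 0 | 0 | 0 | .93 | −.05, 0 | −.05, 0 |
| 7 | 0 | −.05, .015 | .05, −.015 | .24 | −.24 | 0 | −.16, −.02 | .16, .02 |
| 8 | 0 | .16, 0 | −.16, 0 | −.04 | .04 | 0 | .30, .05 | −.30, −.05 |

In scheme D the potential is constant on the boundary of the hole, because $h\neq0$ only for the fully symmetric state 6.

### Proof of Theorem 1

Let $G=\Lambda Q(\text{parent})-\sum Q(\text{children})$. This form is invariant under the symmetries of the square and is unaffected by additive constants. States of different parity are therefore $G$-orthogonal. So $G$ splits into the blocks $\{1,2,3\}$, $\{4,5\}$, $\{6\}$, $\{7\}$, $\{8\}$, and a copy of the first block for $\{1',2',3'\}$.

Within a block,

$$G_{jk}=\Lambda Q_{jk}-4\mathsf C_{jk}-2\mathsf R_{jk}-2\mathsf T_{jk}.\tag{10}$$

Here $Q_{jk}$ is the bilinear form of Eq. (8) evaluated on states $j$ and $k$. The other three terms are the same form evaluated on their children.

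The entries are given in Table V of the Appendix. In both schemes they satisfy

$$\begin{gathered}
6G_{11}>3|G_{12}|+|G_{13}|,\qquad 3G_{22}>6|G_{12}|+|G_{23}|,\qquad G_{33}>6|G_{13}|+3|G_{23}|,\\
G_{44},\,G_{55}>|G_{45}|,\qquad G_{66},\,G_{77},\,G_{88}>0 .
\end{gathered}$$

Every margin exceeds $10^{-3}$, far more than the rounding in the table. After scaling the first block by the weights $6,3,1$, each block is diagonally dominant with positive diagonal. Hence $G\ge0$, which is Eq. (5).

One third of state 1 supplies the boundary values required by the Lemma. Parts (a) and (b) give $1/0.7998\le\rho\le1.2528$. ∎

## IV. The sponge

Place the parent at $[-\frac32,\frac32]^3$, so that its children are unit cubes with integer centers.

### Upper bound

A state consists of constant current densities $F_k^\pm$, measured in direction $k$, on the two faces normal to axis $k$. They are subject to $\sum_k(F_k^+-F_k^-)=0$. Interpolating $J_k$ linearly in $x_k$ gives a divergence-free current, the lowest-order Raviart–Thomas element [6]. On a cell of side $\ell$, set

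$$Q=\ell^3\sum_k\Big[\tfrac14(F_k^++F_k^-)^2+\kappa(F_k^+-F_k^-)^2\Big],\qquad\kappa=0.0783 .$$

This is comparable to $\int|J|^2$.

The rule multiplies the density on a face by $1.12$ on its central subface, by $0.95$ on its four edge subfaces, and by $1.02$ on its four corner subfaces. These nine numbers sum to 9, so flux is preserved.

Consider a row of three children along one axis. Call it *even* or *odd* of type $(p,q)$ if the four successive densities along it are $(\pm p,\pm q,q,p)$, with the upper sign for even. The terms of $\sum Q$ for that row and axis add up to

$$\Phi_+(p,q)=\tfrac12(p+q)^2+2\kappa(p-q)^2+q^2,\qquad
\Phi_-(p,q)=\tfrac12(p+q)^2+2\kappa(p-q)^2+4\kappa q^2 .$$

Rows through the hole will have $q=0$, so the hole carries no current and contributes nothing.

**Uniform state** ($F_1^\pm=1$, $Q=27$). The $x_1$-rows are even. The central row has type $(1.12,0)$, the four edge rows $(0.95,1.15)$, and the four corner rows $(1.02,1.10)$.

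In the layer $x_1=-1$ the transverse rows are odd, of type $(0,0.28)$ for the two middle rows and $(0,0.04)$ for the four outer rows. Their signs are reversed in the layer $x_1=1$, and they vanish in the layer $x_1=0$. Current is conserved in every child because

$$1.12=4(0.28),\qquad 0.95+0.28=1.15+2(0.04),\qquad 1.02+2(0.04)=1.10 .$$

Summing over rows gives

$$\sum Q=28.7292+4.8384\,\kappa<29.1081<1.0781\times27 .$$

**Quadrupole state** ($F_1^\pm=\pm1$, $F_2^\pm=\mp1$, $Q=216\kappa$). All rows are odd.

- The $x_1$-rows at $(x_2,x_3)=(0,0)$, $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$ have types $(1.12,0)$, $(0.95,0.46)$, $(0.95,0.36)$, $(1.02,0.345)$.
- The $x_2$-rows are obtained by exchanging axes 1 and 2 and reversing the sign.
- The $x_3$-rows have type $(0,-0.1)$ at $(x_1,x_2)=(\pm1,0)$, type $(0,0.1)$ at $(0,\pm1)$, and vanish otherwise.

By symmetry, conservation need only be checked in the children $(1,0,0)$ and $(1,0,1)$. There it reads $1.12-2(0.46)-2(0.1)=0$ and $0.95-0.36-2(0.345)+0.1=0$. Summing over rows gives

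$$\sum Q=16.1357+26.5212\,\kappa<18.213<1.0781\times216\kappa .$$

Cyclic permutations of the axes define the rule on the other uniform and quadrupole states. The three quadrupoles sum to zero. So do their refinements, since $0.46-0.36-0.1=0$. The rule is therefore well defined and commutes with the symmetries of the cube.

The uniform states and the quadrupoles span inequivalent irreducible representations, of dimensions 3 and 2. By Schur's lemma, the two inequalities above imply Eq. (5) for every state. Lemma (c) gives $\rho\le1.0781$.

### Lower bound

The states are now trilinear potentials. On a cell of side $\ell$ with local coordinates $\xi\in[-\frac12,\frac12]^3$, write

$$u=u_0+\ell\,(g\cdot\xi+q_1\xi_2\xi_3+q_2\xi_1\xi_3+q_3\xi_1\xi_2+r\,\xi_1\xi_2\xi_3),$$

and set $Q=\ell^3(|g|^2+0.175|q|^2+0.025r^2)$.

The rule restricts each monomial to the children. For the monomial $x_k$ it also adds $0.1\,\mathrm{sgn}(x_k)$ to the values at the eight vertices of the hole. Summing over the 26 children gives the following.

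| Monomial | $\sum\lvert g\rvert^2$ | $\sum\lvert q\rvert^2$ | $\sum r^2$ | $\sum Q$ | $Q(\text{parent})$ |
|---|---|---|---|---|---|
| $x_1$ | 25.725 | 0.38 | 0.24 | 25.7975 | 27 |
| $x_1x_2$ | 36 | 26 | 0 | 40.55 | 42.525 |
| $x_1x_2x_3$ | 36 | 54 | 26 | 46.1 | 54.675 |

Each ratio $\sum Q/Q(\text{parent})$ is below $43/45$. The seven nonconstant monomials have distinct parities, so there are no cross terms. Lemma (a) gives $\rho\ge45/43$, which completes the proof of Theorem 2. ∎

## V. Carpets with a small hole

This section proves Theorem 3. Let $K=[-\frac12,\frac12]^2$, $\Omega=\mathbb R^2\setminus K$ and $f=b^{-2}$.

### One hole in the plane

The logarithmic capacity of $K$ is $r=\Gamma(1/4)^2/(4\pi^{3/2})$ [7]. By fourfold symmetry, the conformal map from $|\zeta|>r$ onto $\Omega$ has the form $x_1+\mathrm ix_2=\zeta+\sum_{n\ge3}a_n\zeta^{-n}$. Define

$$w_\pm=\mathrm{Re}(\zeta\pm r^2/\zeta)-x_1 .$$

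On $\partial K$, the function $x_1+w_+$ has zero normal derivative and $x_1+w_-$ vanishes. Both $w_\pm$ are $O(1/|x|)$ at infinity. The area theorem reads $1=\pi r^2-\pi\sum n|a_n|^2r^{-2n}$. By conformal invariance,

$$\int_\Omega|\nabla w_\pm|^2=\pi r^2+\pi\sum n|a_n|^2r^{-2n}=2\pi r^2-1=\alpha .\tag{11}$$

Fix $0<\epsilon<1$. For some degree $p$, each of the conditions

$$\text{(P)}\quad\int_\Omega\big(2\partial_1w+|\nabla w|^2\big)\le-\alpha+\epsilon,$$

$$\text{(D)}\quad w=-x_1\ \text{on }K,\qquad\int_\Omega|\nabla w|^2\le\alpha+\epsilon$$

is met by a continuous, compactly supported function $w$ with two further properties. It is odd in $x_1$ and even in $x_2$. On each integer translate of $K$ it is a polynomial of degree at most $p$ in each variable.

To see this, note that Green's formula turns the integral in (P) into $\int_\Omega|\nabla(w-w_+)|^2-\alpha$. It therefore suffices to approximate $w_\pm$ in energy. Cut $w_\pm$ off at a large radius, and approximate it by a function that is smooth on each closed square. For $w_-$, keep the boundary values by approximating its difference from a piecewise bilinear extension of $-x_1$ by functions in $C_c^\infty(\Omega)$. Then take Bernstein polynomials on each square. These converge in $C^1$, agree on common sides, and reproduce linear boundary values. Finally, symmetrize.

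In both cases $\int_\Omega|\nabla w|^2\le5$. For $g\in\mathbb R^2$, put $w_g=g_1w(x_1,x_2)+g_2w(x_2,x_1)$. Cross terms between its two summands vanish by parity.

### The schemes

The states are the polynomials of degree at most $p$ in each variable. If $g$ is the mean of $\nabla u$ over a cell, set

$$Q=\int|\nabla u|^2+\epsilon\int|\nabla u-g|^2 .$$

Take the parent to be $K$, and let $\gamma^2=\int_K|\nabla u-g|^2$. Then $Q=|g|^2+(1+\epsilon)\gamma^2$.

Below, $C$ denotes constants that depend on $\epsilon$, $p$ and $w$ but not on $b$. Because the state space is finite-dimensional, $\nabla u-g$ and its derivatives are bounded pointwise by $C\gamma$. Take $b$ large enough that all corrections vanish near $\partial K$.

In case (P), refine $u$ to $U=u+b^{-1}w_g(bx)$. Removing the hole lowers the energy by at least $f|g|^2-Cf|g|\gamma$. The correction changes it by at most $(-\alpha+\epsilon)f|g|^2+Cf|g|\gamma$.

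In case (D), refine $u$ to $U=u+b^{-1}w_g(bx)+b^{-1}E(bx)$. On $K$, define

$$E(y)=b\,[u(0)-u(y/b)]+g\cdot y .$$

Extend $E$ as a continuous piecewise polynomial by giving it the value zero at all Lagrange interpolation nodes outside $K$. Then $E$ is supported in $3K$, $|\nabla E|\le C\gamma$, and $U=u(0)$ on the hole. The gradient of the whole correction integrates to zero over $K$, so it is orthogonal to $g$. Its energy is at most $(1+\alpha+\epsilon)f|g|^2+Cf(|g|\gamma+\gamma^2)$.

With the upper sign for (P) and the lower sign for (D), it follows that

$$\int_{\mathrm S_1}|\nabla U|^2\le\big[1\mp(1+\alpha)f+\epsilon f\big]|g|^2+\gamma^2+Cf(|g|\gamma+\gamma^2).$$

Within one child, $\nabla u$ varies by at most $C\gamma/b$. The second terms of $Q$, summed over the children, are therefore at most $\epsilon(10f|g|^2+Cf\gamma^2)$. Using $Cf|g|\gamma\le\epsilon f|g|^2+C'f\gamma^2$ gives

$$\sum Q\le\big[1\mp(1+\alpha)f+12\epsilon f\big]|g|^2+(1+C''f)\gamma^2 .$$

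For large $b$, $1+C''f$ is less than $1+\epsilon$ times the bracket. The bracket is then a factor for the scheme.

Since $\epsilon$ is arbitrary, Lemma (a) and (b) give

$$\rho=1+(1+\alpha)b^{-2}+o(b^{-2}).\tag{12}$$

By Eq. (2), $(d_w-2)\ln b=\alpha f+o(f)$. Also $(2-\mathcal H)\ln b=f+o(f)$, and Eq. (4) follows. ∎

## VI. Prior research

Barlow and Bass [1] established the existence of $\rho$ for the carpet by gluing potentials and currents cell by cell. The Lemma uses their idea. Shorting and cutting give $7/6\le\rho\le3/2$ [2, Remark 5.4], the interval still quoted in 2026 [8]. For the sponge the same arguments give $25/24\le\rho\le9/8$.

I recall a sharper carpet bound, $\rho\le1.27656$, from Refs. [1, 9], but have not been able to confirm it. It would give $d_w<2.1151$, which is weaker than both Eq. (3) and Theorem 1.

Barlow, Bass and Sherwood [9] computed the resistances of finite networks. The resulting estimate $\rho\approx1.25148$ [10] is numerical rather than proved. It lies within the interval of Theorem 1.

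Van Siclen [5] reports the simulated values $d_w=2.09675$ for the carpet and $2.02026$ for the sponge, and both agree with Table I. His best simulated upper bound for the carpet, $2.10357$, is improved by Theorem 1. The renormalization estimate $2.087$ of Gefen *et al.*, quoted there, is excluded.

Kwapisz [11] used potentials and currents on large networks to bound a different exponent, the conformal dimension of the carpet. Comparing a quadratic form with its renormalization, as in Eq. (5), is standard for finitely ramified fractals [12].

Hambly and Kumagai [13] studied the limits of the spectral and walk dimensions as the scaling factor grows. Theorem 3 gives the leading correction, with its constant, for the single-hole family. The constant $1+\alpha$ in Eq. (12) is the classical polarizability of a square [7].

## VII. Concluding remarks

For the carpet, Theorem 1 confines the conductivity exponent to $0.2033<t/\nu<0.2052$, and the spectral dimension $d_s=2\mathcal H/d_w$ to $1.8044<d_s<1.8060$. It also shows that $\rho>5/4$, so the nearby simple value $d_w=\log_310$ is not the exact one.

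For the sponge, Theorem 2 gives $0.0413<t/\nu<0.0685$. This interval is much wider than the carpet's, because the sponge schemes keep no variable profile on the faces. It proves Eq. (3) but does not approach the precision of the simulations.

Theorem 3 shows why Eq. (3) is not a general law. For small holes, that inequality requires the polarizability per unit area of a hole to be at most 2, and a square has $2.188\ldots$. The proof does not identify the smallest $b$ at which the inequality fails.

## Appendix: Entries of the form G

The coordinates of $\mathsf C$ follow directly from Eqs. (6), (7), (9) and Table IV. For the other two children, let $m$ and $n$ be the values at $(\frac32,\frac12)$ and $(\frac12,\frac32)$. Let $e_2$ and $o_2$ be the middle amplitudes from Eq. (9) on the parent's east and north sides, respectively. The symbols $e_S,o_S,e_W,o_W$ refer to Table IV.

For a state even in $x_2$, the nonzero coordinates of $\mathsf R$ are

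$$\mathbf x=(m-h,\ e_2-v,\ 2o_S),\qquad s_\pm=e_2+v\pm2e_S .$$

For a state odd in $x_1$, those of $\mathsf T$ are

$$\mathbf x=(n+h,\ 2e_W,\ o_2+w),\qquad\mathbf z=(2n-2h,\ o_2-w+2o_W),\qquad a=o_2-w-2o_W .$$

For states 4–8, diagonal symmetry gives $\mathsf R_{jk}=\mathsf T_{jk}$, so these formulas cover every case.

As an example, state 1 of scheme P has the following children.

- $\mathsf C$: $\mathbf x=(.89,.053,.014)$, $\mathbf y=(-.11,-.061,.008)$, $\mathbf z=(.22,-.014)$, $s_+=-.086$, $s_-=-.02$, $a=.002$.
- $\mathsf R$: $\mathbf x=(.78,-.226,.02)$, $s_+=.254$, $s_-=.198$.
- $\mathsf T$: $\mathbf x=(1.22,-.106,.012)$, $\mathbf z=(-.44,.04)$, $a=.008$.

Equation (8) gives $\mathsf C_{11}=0.906126324$, $\mathsf R_{11}=0.461699084$ and $\mathsf T_{11}=1.32454328$. Hence $G_{11}=7.1982-7.196990024=0.001209976$.

All inputs are exact decimals, so every entry is a terminating decimal. Table V shows the entries rounded to the last digit displayed.

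TABLE V. Terms of Eq. (10).

| $jk$ | P: $\mathsf C$ | $\mathsf R$ | $\mathsf T$ | $10^4G$ | D: $\mathsf C$ | $\mathsf R$ | $\mathsf T$ | $10^4G$ |
|---|---|---|---|---|---|---|---|---|
| 11 | .906126 | .461699 | 1.324543 | 12.1 | 1.285508 | 2.284405 | .780987 | 23.8 |
| 12 | .533056 | .423580 | .445802 | 16.4 | .637406 | 1.540069 | .179120 | 28.9 |
| 13 | −.677258 | −.162748 | 1.037926 | −10.8 | −.177517 | .056773 | .717863 | 26.8 |
| 22 | .846497 | .406195 | .217804 | 112.5 | .844085 | 1.100475 | .059592 | 112.8 |
| 23 | −1.019572 | −.157731 | .123677 | −29.7 | −1.103586 | −.030185 | .094661 | 58.2 |
| 33 | 2.595835 | .063453 | 1.609104 | 281.1 | 2.956870 | .080222 | .938211 | 667.9 |
| 44 | .854149 | .549493 | $=\mathsf R$ | 288.2 | 1.065253 | .497421 | $=\mathsf R$ | 183.2 |
| 45 | .300521 | .976949 | $=\mathsf R$ | −39.6 | .994003 | .777961 | $=\mathsf R$ | 80.1 |
| 55 | 1.569007 | 1.806620 | $=\mathsf R$ | 621.0 | 1.778094 | 1.254402 | $=\mathsf R$ | 973.4 |
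| 66 | .450275 | .026522 | $=\mathsf R$ | 123.3 | .232109 | .032044 | $=\mathsf R$ | 57.6 |
| 77 | 2.871968 | .939283 | $=\mathsf R$ | 215.8 | 2.933710 | 1.198395 | $=\mathsf R$ | 285.9 |
| 88 | 8.946598 | 1.525229 | $=\mathsf R$ | 862.0 | 10.090475 | .778244 | $=\mathsf R$ | 2227.9 |
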